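\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\LEW}{\mathrm{LEW}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the decomposition of Brownian motion\\ into a simple path and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sapozhnikov and Shiraishi proved that, in dimensions two and three, a subsequential scaling limit of loop erased random walk, together with the loops it meets in an independent Brownian loop soup, is distributed as the Brownian trace. We give a short proof that uses no earlier estimate on loop erased walks and no strong coupling of loop soups. By iterating an exchange argument of Lyons, Peres and Schramm, we show that in three dimensions every subpath of the loop erased walk has capacity at least its diameter divided by a logarithm. This is just enough to make Wiener's series diverge. The same estimate shows that the limit is a simple path.
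\end{abstract}

\section{Introduction}

Can a Brownian path be rebuilt by attaching loops to a simple path? For simple random walk the answer is classical. Erasing its loops chronologically gives Lawler's \emph{loop erased random walk} (LERW) \cite{Law80}, and the erased loops can be resampled from an independent Poisson process of lattice loops \cite[Chapter~9]{LL10}. The continuum version of this process is the Brownian loop soup of Lawler and Werner \cite{LW04}. Lawler, Schramm and Werner \cite{LSW03} found a continuum identity of this kind for the fillings of planar sets. Sapozhnikov and Shiraishi \cite{SS18} proved it for the sets themselves, in both two and three dimensions. The purpose of this paper is to give a short proof of their theorem.

Let $d\in\{2,3\}$ and let $D$ be the open unit ball of $\R^d$. Run a simple random walk on $\frac1n\Z^d$ from $0$ until it leaves $\overline D$, and let $\LEW_n$ be its linearly interpolated loop erasure. Let $K\subset\overline D$ be any subsequential weak limit of $\LEW_n$ in the Hausdorff metric on compact sets. Write $\BM$ for the trace of a Brownian motion run from $0$ until it leaves $D$.

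\begin{theorem}[{\cite[Theorem~1.1]{SS18}}]\label{thm:main}
Take a Brownian loop soup of intensity one in $D$, independent of $K$, and let $X$ be the union of $K$ with those of its loops that meet $K$. Then $X$ is almost surely compact and has the same law as $\BM$.
\end{theorem}

With little extra work we also recover the other half of the decomposition.

\begin{theorem}[{\cite[Theorem~1.2]{SS18}}]\label{thm:simple}
Almost surely, $K$ is a simple path from $0$ to $\partial D$ that meets $\partial D$ only at its end point.
\end{theorem}

Theorem~\ref{thm:main} has since been taken further. In the plane, Berestycki and Sauzedde \cite{BS26} attach the loops chronologically and obtain a parametrized Brownian motion. The conjecture of \cite{SS18} that the decomposition determines the law of $K$ was settled by Cai \cite{Cai26} for $d=2$ and by Cai, Li and Shiraishi \cite{CLS26} for $d=3$. The latter paper takes Theorem~\ref{thm:main} as an input and extends it to Lipschitz domains by the original method. It has been superseded by the work of Cai, Croydon, Li and Shiraishi \cite{CCLS26}, who prove the decomposition for a large class of networks in $\R^3$.

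\subsection{Remarks on the proofs}

The difficulty is that a loop which meets $K$ might be the limit of lattice loops which narrowly miss $\LEW_n$. To exclude this one needs a Beurling-type estimate: a random walk started close to the LERW is likely to hit it soon. In the plane every path has this property, but in space a straight line does not.

In \cite{SS18} the estimate is derived from Kozma's lemma \cite[Lemma~4.6]{Koz07} and an inward version of it. These rest on the hittability of cut points, on a separation estimate for conditioned walks, and on following the loop erasure through repeated crossings of many annuli. The setting of \cite{CCLS26} is much more general, and hittability occupies a section of about fourteen pages there. We argue in three steps.

\begin{enumerate}
\item Whatever the past, while the walk moves a distance $R$, with probability bounded below its loop erasure acquires an initial segment of capacity at least $cR$ \emph{that is never erased}.
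\item Hence a loop erasure of capacity at most $\rho$ reaches distance $N\rho$ with probability at most $Ce^{-cN}$. Each advance by a fixed multiple of $\rho$ risks step~1, and step~1 cannot be undone.
\item An exponential tail allows a union bound over space at the cost of a logarithm. So at scale $e^{-k}$ all subpaths have relative capacity at least $c/k$. As $\sum1/k=\infty$, a nearby walk hits the path.
\end{enumerate}
No walk is conditioned on avoiding a set, and no independence between scales of the LERW is needed.

Step~1 is the exchange argument of Lyons, Peres and Schramm \cite[Section~4]{LPS03}, who already allow an arbitrary past. We prove the version we need, keeping track of the fact that the intersection it produces lies on the permanent part of the loop erasure. Their argument was applied to the capacity of four-dimensional LERW by Hutchcroft and Sousi \cite{HS23}, and a second moment estimate also enters \cite[Section~5]{CCLS26}. Step~3 is the easy half of Wiener's test. The simplification comes from combining these known tools through step~2.

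To pass to the limit we work with a formula for avoidance probabilities, the form of the decomposition that is also used in \cite{Cai26,CLS26,CCLS26}. Weak convergence of one random walk bridge then suffices, in place of the strong coupling of loop soups that \cite{SS18} adapts from \cite{LT07}. The transfer of hittability from walks to bridges follows \cite[Proposition~5.2]{SS18}, and the use of quasi-loops for Theorem~\ref{thm:simple} goes back to Schramm \cite{Sch00}.

Both theorems are obtained in full. Our intermediate estimates are weaker than the power laws of \cite[Theorems~3.1 and~6.1]{SS18}, and we do not discuss the Hausdorff dimension of $K$.

\subsection{Plan of the paper}

Section~\ref{sec:def} fixes notation and lists the textbook facts we use. Section~\ref{sec:beurling} carries out the three steps above. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:simple} in Section~\ref{sec:simple}.

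\section{Definitions, notation, and standard facts}\label{sec:def}

Positive finite constants $c,C$ depend only on $d$ and may change from line to line. Those with a subscript are fixed. Limits in $n$ are taken along the subsequence that defines $K$.

\subsection{Random walk and loop erasure}

Paths are nearest neighbor paths in $\Z^d$, and we often identify a path with its set of vertices. If $\eta'$ starts where $\eta$ ends, $\eta\oplus\eta'$ is their concatenation. Let $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. Let $S$ be a simple random walk, with law $\P^x$ when started at $x$, and write $\P=\P^0$. The first time a walk is outside $B(x,r)$ is denoted by $T_{x,r}$. Since $|S(t)-x|^2-t$ is a martingale,
\begin{equation}\label{eq:exit}
r^2\le\E^x[T_{x,r}]\le(r+1)^2 .
\end{equation}

Let $L_t=\LE(S[0,t])$ be the loop erasure at time $t$. Thus $L_{t+1}$ is obtained from $L_t$ by appending $S(t+1)$ if this vertex is not on $L_t$, and by deleting everything after it otherwise. We put
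\[
\tau=T_{0,n},\qquad \gamma_n=L_\tau,\qquad\text{so that }\LEW_n=\tfrac1n\gamma_n .
\]
Say that a time $s$ \emph{survives until} $t\ge s$ if $S[s+1,t]\cap L_s=\emptyset$. The following properties are immediate from the definition, and hold for any path in place of $S$.
\begin{itemize}
\item[(L1)] If $s$ survives until $t$, then $L_t=L_s\oplus\LE(S[s,t])$.
\item[(L2)] Every initial segment of $L_t$ equals $L_s$ for some $s$ that survives until $t$, namely the last visit in $[0,t]$ to the end point of the segment.
\end{itemize}

We will twice cut the walk into pieces of size $\rho\in[1,n]$. Let $\theta_0=0$, and let $\theta_j$ be the first time after $\theta_{j-1}$ at which $S$ is outside $B(S(\theta_{j-1}),\rho)$. Each piece $S[\theta_{j-1},\theta_j]$ has diameter at most $4\rho$. The points $S(\theta_j)$ form a symmetric random walk with steps of length in $[\rho,2\rho]$. Optional stopping for its squared norm gives
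\begin{equation}\label{eq:count}
\sum_{j\ge1}\P[\theta_j<\tau]\le 9(n/\rho)^2 .
\end{equation}
Let $s_j$ be the first time in $[\theta_{j-1},\theta_j]$ that survives until $\theta_j$. It is determined by $S[0,\theta_j]$, and it has the following property.
\begin{itemize}
\item[(L3)] If $s\in[\theta_{j-1},\theta_j]$ survives until some $t\ge\theta_j$, then $s_j\le s$ and $s_j$ survives until $t$.
\end{itemize}
Indeed, $s_j\le s$ by minimality. Then $L_{s_j}\subset L_s$ by (L1), and the walk avoids $L_{s_j}$ during $(s_j,s]$ and avoids $L_s$ during $(s,t]$.

\subsection{Capacity}

Let $d=3$. The following facts can be found in \cite[Chapters~4 and~6]{LL10}. The Green function satisfies
\begin{equation}\label{eq:green}
\frac{c}{1+|x-y|}\le G(x,y)\le\frac{C}{1+|x-y|}.
\end{equation}
For a finite set $A$ and $a\in A$, let $e_A(a)=\P^a[S[1,\infty)\cap A=\emptyset]$ and $\capa(A)=\sum_{a\in A}e_A(a)$. Capacity is monotone and subadditive, and $\capa(B(x,r))\le Cr$ for $r\ge1$. The last exit decomposition reads
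\begin{equation}\label{eq:lastexit}
\P^x[S\text{ hits }A]=\sum_{a\in A}G(x,a)\,e_A(a).
\end{equation}

\subsection{Loop measures}

The random walk loop measure $m$ gives mass $k^{-1}(2d)^{-k}$ to each rooted loop of $k\ge2$ steps. Equivalently, for each $z\in\Z^d$ and even $k$, it gives mass $p_k(z,z)/k$ to the law of the $k$-step bridge from $z$ to $z$, where $p_k$ is the transition kernel of $S$. The local central limit theorem \cite[Chapter~2]{LL10} gives
\begin{equation}\label{eq:lclt}
p_k(x,y)\le Ck^{-d/2},\qquad p_k(z,z)=(2+o(1))\Big(\frac d{2\pi k}\Big)^{d/2}\quad\text{for even }k\to\infty .
\end{equation}

The only fact about LERW that we quote is the formula for its law \cite[Proposition~9.5.1]{LL10}. Let $V\ni0$ be a finite subset of $\Z^d$, with exit time $\tau_V$. Let $\eta$ be a simple path of $k$ steps from $0$ whose last vertex, and no other, is outside $V$. Then
\begin{equation}\label{eq:law}
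\P[L_{\tau_V}=\eta]=(2d)^{-k}\exp\big(m[\ell:\ \ell\subset V,\ \ell\cap\eta\ne\emptyset]\big).
\end{equation}

The Brownian loop measure is
\[
\mu=\int_{\R^d}\int_0^\infty\frac{\mathbf P_{z,t}}{t\,(2\pi t)^{d/2}}\,dt\,dz,
\]
where $\mathbf P_{z,t}$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$. It is $\sigma$-finite and invariant under Brownian scaling. The loop soup in Theorem~\ref{thm:main} is the Poisson process whose intensity is $\mu$ restricted to loops contained in $D$.

\section{A Beurling-type estimate}\label{sec:beurling}

For given $n$, call a set $A\subset\Z^d$ \emph{$(\eps,\delta)$-hittable} if
\[
\P^x\big[S[0,T_{x,\delta n}]\cap A=\emptyset\big]\le\delta\qquad\text{for all $x\in\Z^d$ with }\dist(x,A)\le\eps n .
\]

\begin{theorem}\label{thm:beurling}
Let $d\in\{2,3\}$. For every $\delta\in(0,1)$ there is $\eps\in(0,\delta]$ such that, for all large $n$, the following holds with probability at least $1-\delta$: every path $L_t$, $t\le\tau$, of diameter at least $\delta n$ is $(\eps,\delta)$-hittable.
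\end{theorem}

The theorem is a consequence of the next lemma, which we prove in Section~\ref{sec:thin}.

\begin{lemma}\label{l:thin}
Let $d=3$, $1\le\rho\le n$ and $N\ge1$. Then
\[
\P\left[\begin{array}{c}\text{some $L_t$, $t\le\tau$, has a subpath of capacity at most $\rho$}\\ \text{whose end points are at distance at least $N\rho$}\end{array}\right]\le C(n/\rho)^2e^{-cN}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:beurling}}

Let $d=3$, $r\ge1$ and $A\subset B(x,3r)$. By \eqref{eq:green} and \eqref{eq:lastexit}, a walk started in $B(x,3r)$ hits $A$ with probability at least $c\capa(A)/r$. For $\Lambda\ge4$, a walk started outside $B(x,\Lambda r)$ does so with probability at most $C\capa(A)/(\Lambda r)$. We can therefore fix $\Lambda\ge4$ and $c_1\in(0,1)$ such that
\begin{equation}\label{eq:onescale}
\P^z\big[S[0,T_{x,\Lambda r}]\cap A\ne\emptyset\big]\ge c_1\capa(A)/r\qquad\text{for all }z\in B(x,3r).
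\end{equation}

Put $r_k=\Lambda^{-k}n$. Fix $C_1\ge1$ so large that, for every $k\ge1$, the bound of Lemma~\ref{l:thin} with $N=C_1k$ and $\rho=r_k/(C_1k)$ satisfies
\[
C(C_1k\Lambda^k)^2e^{-cC_1k}\le2^{-k}.
\]
Choose $k_0$ with $2^{2-k_0}\le\delta$, and then $k_1\ge k_0$ with
\[
\prod_{k=k_0}^{k_1}\Big(1-\frac{c_1}{C_1k}\Big)\le\delta .
\]
Set $\eps=\Lambda^{-k_1}$, and let $n$ be so large that $r_{k_1}\ge C_1k_1$. By Lemma~\ref{l:thin}, the following holds with probability at least $1-\delta$. For all $k\in[k_0,k_1]$ and $t\le\tau$, every subpath of $L_t$ with end points at distance at least $r_k$ has capacity greater than $r_k/(C_1k)$.

Assume this event. Let $L_t$ have diameter at least $\delta n$, and let $\dist(x,L_t)\le\eps n$. For $k\in[k_0,k_1]$ we have $\eps n\le r_k$ and $4r_k\le r_{k-1}\le\delta n/2$. So $L_t$ has a vertex in $B(x,r_k)$ and a vertex outside $B(x,2r_k)$. It thus has a subpath inside $B(x,3r_k)$ with end points at distance at least $r_k$. By \eqref{eq:onescale}, a new walk from $x$ hits this subpath between the times $T_{x,r_k}$ and $T_{x,r_{k-1}}$ with probability at least $c_1/(C_1k)$, conditionally on its path up to $T_{x,r_k}$. Multiplying over $k$, we find that it avoids $L_t$ up to time $T_{x,\delta n}$ with probability at most $\delta$.

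For $d=2$ no exceptional event is needed. Take $\Lambda=4$. Between the times $T_{x,r_k}$ and $T_{x,r_{k-1}}$, the new walk traces a circuit around $x$ in $B(x,2r_k)\setminus B(x,r_k)$ with conditional probability at least $c$, by Donsker's theorem. Any such circuit meets $L_t$. So the same argument applies with $c$ in place of $c_1/(C_1k)$. \qed

\subsection{Proof of Lemma~\ref{l:thin}}\label{sec:thin}

Let $d=3$. For a finite path $\lambda$ ending at $x$ and a walk $S$ started at $x$, write
\[
L^\lambda_t=\LE(\lambda\oplus S[0,t]).
\]
The first claim is the adaptation of \cite{LPS03} announced in the introduction.

\begin{claim}\label{c:lock}
There is $c_0\in(0,1)$ such that for all $R\ge1$ and all finite paths $\lambda$ ending at $x$,
\[
\P^x\big[\capa(L^\lambda_t)>c_0R\ \text{ for all }t\ge T_{x,R}\big]\ge c_0 .
\]
\end{claim}

\begin{proof}
Write $B=B(x,R)$ and $T=T_{x,R}$. Let $\pi$ be the longest common initial segment of the paths $L^\lambda_t$, $t\ge T$. It suffices to show that $\capa(\pi)>c_0R$ with probability at least $c_0$.

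Let $Y$ be an independent walk started at a uniform point of $B$. By \eqref{eq:green}, its mean number of visits to $z$, namely $\bar G(z)=|B|^{-1}\sum_{y\in B}G(y,z)$, satisfies
\[
\bar G\le C/R\ \text{ on }\Z^3,\qquad \bar G\ge c/R\ \text{ on }B .
\]
Let $I$ be the number of pairs $(i,k)$ with $i<T$ and $S(i)=Y(k)$. By \eqref{eq:exit}, $\E I\ge(c/R)\,\E T\ge cR$. Considering both orders in which each walk can visit two points $z,w$, we also get
\begin{align*}
\E I^2&\le\sum_{z,w\in B}\big(G(x,z)+G(x,w)\big)\big(\bar G(z)+\bar G(w)\big)\,G(z,w)^2\\
&\le\frac CR\sum_{z\in B}G(x,z)\sum_{w\in B}G(z,w)^2\le CR^2 .
\end{align*}

For a pair $(i,k)$ counted by $I$, let $v$ be the first vertex along $L^\lambda_i$ that belongs to $S[i,\infty)\cup Y[k,\infty)$. Call the pair \emph{good} if $v\in Y[k,\infty)$. Given $S[0,i]$ and $Y[0,k]$, the two continuations are independent walks from the same point. By symmetry, the pair is good with conditional probability at least $\frac12$. So the number $I'\le I$ of good pairs satisfies $\E I'\ge\frac12\E I$, and
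\[
\P[I'>0]\ge\frac{(\E I)^2}{4\,\E I^2}\ge c .
\]

After time $i$, the walk $S$ visits no vertex that precedes $v$ on $L^\lambda_i$. The initial segment ending at $v$ is therefore never erased, and $v\in\pi$. Hence $Y$ hits $\pi$ whenever there is a good pair. On the other hand, $\pi$ is a function of $S$ alone, so \eqref{eq:lastexit} gives
\[
\P[Y\text{ hits }\pi\mid S]=\sum_{a\in\pi}\bar G(a)\,e_\pi(a)\le C\capa(\pi)/R .
\]
It follows that $c\le\P[\capa(\pi)>c_0R]+Cc_0$ for any $c_0>0$, where $c$ and $C$ do not depend on $c_0$. Take $c_0=c/(1+C)$.
\end{proof}

\begin{claim}\label{c:iterate}
For all $\rho\ge1$, $N>0$ and all finite paths $\lambda\subset B(x,\rho)$ ending at $x$,
\[
\P^x\big[\text{for some }t\ge0,\ \capa(L^\lambda_t)\le\rho\text{ and }|S(t)-x|\ge N\rho\big]\le Ce^{-cN}.
\]
\end{claim}

\begin{proof}
Put $R=\rho/c_0$ and, for $i\ge1$, define the stopping times
\[
\sigma_i=\inf\big\{t\ge0:\ \capa(L^\lambda_t)\le\rho,\ |S(t)-x|>2iR\big\}.
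\]
Suppose that $\sigma_i<\infty$, and consider the initial segment of $L^\lambda_{\sigma_i}$ up to its first vertex outside $B(x,2iR)$. This vertex is not on $\lambda$. By (L2), applied to $\lambda\oplus S$, the segment equals $L^\lambda_s$ for some $s\in[0,\sigma_i]$. Its capacity is at most $\rho$, so $s=\sigma_i$ by minimality. Hence $|S(\sigma_i)-x|\le2iR+1$, and
\[
B(S(\sigma_i),R)\subset B(x,2(i+1)R).
\]
Thus $\sigma_{i+1}$ cannot occur before the first exit from $B(S(\sigma_i),R)$ after time $\sigma_i$. Apply Claim~\ref{c:lock} at time $\sigma_i$ to the path $\lambda\oplus S[0,\sigma_i]$. With conditional probability at least $c_0$, the capacity exceeds $c_0R=\rho$ at all times from that exit on, and then $\sigma_{i+1}=\infty$.

By induction, $\P^x[\sigma_i<\infty]\le(1-c_0)^{i-1}$. The event in the claim implies that $\sigma_i<\infty$ for all $i<c_0N/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:thin}]
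We may assume that $N\ge5$. By (L2), used twice, and (L1), every subpath of $L_t$ has the form $\LE(S[s,u])$, where $s$ survives until $u\le t$. Suppose that such a subpath has capacity at most $\rho$ and that $|S(u)-S(s)|\ge N\rho$.

Choose $j$ with $\theta_{j-1}\le s<\theta_j$. The $j$th piece of the walk has diameter at most $4\rho$, so $\theta_j<u\le\tau$. By (L3) and (L1),
\[
\LE(S[s_j,u])=\LE(S[s_j,s])\oplus\LE(S[s,u]).
\]
The first path on the right lies in $B(S(\theta_j),4\rho)$. By subadditivity there is a constant $C_2\ge4$ such that
\begin{equation}\label{eq:Ej}
\capa\big(\LE(S[s_j,u])\big)\le C_2\rho,\qquad |S(u)-S(\theta_j)|\ge(N-4)\rho .
\end{equation}

Now fix $j$ and condition on $S[0,\theta_j]$. This determines the path $\lambda=S[s_j,\theta_j]$, which lies in $B(S(\theta_j),C_2\rho)$. By Claim~\ref{c:iterate}, with $C_2\rho$ and $(N-4)/C_2$ in place of $\rho$ and $N$, the conditional probability that \eqref{eq:Ej} holds for some $u\ge\theta_j$ is at most $Ce^{-cN}$. Multiply by $\P[\theta_j<\tau]$ and sum over $j$, using \eqref{eq:count}.
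\end{proof}

\section{Adding the loops to the scaling limit}\label{sec:main}

\subsection{Preliminaries}

We start with an exact formula. Let $A\subset\Z^d\setminus\{0\}$, and let $\eta$ be a possible value of $\gamma_n$ that is disjoint from $A$. The event $\{\gamma_n=\eta,\ S[0,\tau]\cap A=\emptyset\}$ coincides with $\{L_{\tau_V}=\eta\}$ for $V=B(0,n)\setminus A$. Divide \eqref{eq:law} for this $V$ by \eqref{eq:law} for $B(0,n)$, multiply by $\P[\gamma_n=\eta]$, and sum over $\eta$. This gives
\begin{equation}\label{eq:avoid}
\P\big[S[0,\tau]\cap A=\emptyset\big]=\E\Big[\one_{\{\gamma_n\cap A=\emptyset\}}\exp\big(-m[\ell\subset B(0,n):\ \ell\text{ meets both $\gamma_n$ and $A$}]\big)\Big].
\end{equation}
If $0\in A$, both sides vanish.

Let $m_n$ be the image of $m$ under division of space by $n$ and of time by $dn^2$. We regard a loop as a duration together with a continuous function on $[0,1]$, with the uniform topology. Let $m_n^h$ and $\mu^h$ be the restrictions of $m_n$ and $\mu$ to loops rooted in $\overline D$ with duration at least $h$.

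\begin{lemma}\label{l:loops}
Let $h\in(0,1)$.
\begin{itemize}
\item[(a)] The measures $m_n^h$ and $\mu^h$ are finite, and $m_n^h\to\mu^h$ weakly.
\item[(b)] Under $m_n$ and under $\mu$, the loops rooted in $\overline D$ with duration less than $h$ and diameter at least $a>0$ have mass at most $Ca^{-4}\sqrt h$.
\item[(c)] If $A\subset\Z^d$ is $(\eps,\delta)$-hittable and $\delta n\ge1$, then a random walk bridge $b$ from $z$ to $z$ with $k\ge hn^2$ steps satisfies
\[
\P\big[\dist(b,A)\le\eps n,\ b\cap A=\emptyset\big]\le C(\delta+\delta^2/h).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The law of a $k$-step bridge from $z$ to $z$ is invariant under time reversal. The law of its first $i$ steps has density $p_{k-i}(S(i),z)/p_k(z,z)$ with respect to that of the walk. By \eqref{eq:lclt}, this density is at most $C$ when $i\le\frac34k$.

(a) For even $k=dn^2t$, \eqref{eq:lclt} gives $p_k(z,z)\sim2n^{-d}(2\pi t)^{-d/2}$. So the joint measure of root and duration is a Riemann sum converging to $t^{-1}(2\pi t)^{-d/2}\,dt\,dz$ on $\overline D\times[h,\infty)$. The factor $2$ is absorbed by the parity of $k$, and the tails are controlled by the integrability of $t^{-1-d/2}$. Given root and duration, the rescaled bridge converges to the Brownian bridge. This standard invariance principle follows from Donsker's theorem and the local limit theorem applied to the density above, with tightness near the final time given by time reversal.

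(b) If a bridge has diameter at least $an$, one of its halves reaches distance $an/2$ from the root. By reversal, the density bound and Doob's $L^4$ inequality, this has probability at most $Ck^2(an)^{-4}$. The mass under $m_n$ is thus at most
\[
Cn^d\sum_{k\le dhn^2}k^{-1-d/2}\,k^2(an)^{-4}\le Ca^{-4}h^{2-d/2}\le Ca^{-4}\sqrt h .
\]
For $\mu$, use the bound $Ct^2a^{-4}$ for a bridge of duration $t$ in the same way.

(c) By reversal, we lose only a factor $2$ by assuming that $b$ comes within $\eps n$ of $A$ during its first $k/2$ steps. It must then avoid $A$ for $\lfloor k/4\rfloor$ more steps. By the density bound and the strong Markov property, the probability of this is at most
\[
C\sup_{x:\,\dist(x,A)\le\eps n}\P^x\big[S[0,\lfloor k/4\rfloor]\cap A=\emptyset\big]\le C\big(\delta+\P^0[T_{0,\delta n}\ge k/4]\big).
\]
Markov's inequality and \eqref{eq:exit} finish the proof.
\end{proof}

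\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{l:loops}(a) and (b), for each $a>0$ the soup has finitely many loops of diameter at least $a$. Hence $X$ is compact. The law of a random compact set is determined by its probabilities of avoiding compact sets. So we fix a nonempty compact $F\subset\R^d$, put $F_r=\{x:\dist(x,F)\le r\}$, and show that
\begin{equation}\label{eq:goal}
\P[X\cap F_r=\emptyset]=\P[\BM\cap F_r=\emptyset]
\end{equation}
for all but countably many $r>0$. Letting $r\downarrow0$ then proves the theorem.

Choose $r$ such that the set $\{A:\dist(A,F)=r\}$ is null for the law of $K$, for the law of $\BM$, and for $\mu$. This excludes countably many values. Note also that $\mu[\max|\ell|=1]=0$. Indeed, the disjoint sets $\{\max|\ell|=a\}$, $a>0$, all have the same mass by scaling, and $\mu$ is $\sigma$-finite. Define
\begin{align*}
M_n&=m_n[\ell\subset\overline D:\ \ell\text{ meets both $\LEW_n$ and $F_r$}],\\
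M&=\mu[\ell\subset D:\ \ell\text{ meets both $K$ and $F_r$}].
\end{align*}
Here and below, a lattice path or loop meets a set if one of its vertices lies in it. By \eqref{eq:avoid} and the Poisson property of the soup, respectively,
\[
\P\big[\tfrac1nS[0,\tau]\cap F_r=\emptyset\big]=\E\big[\one_{\{\LEW_n\cap F_r=\emptyset\}}e^{-M_n}\big],\qquad
\P[X\cap F_r=\emptyset]=\E\big[\one_{\{K\cap F_r=\emptyset\}}e^{-M}\big].
\]
By Donsker's theorem and the choice of $r$, the first probability tends to $\P[\BM\cap F_r=\emptyset]$. By Skorokhod's theorem we may assume that $\LEW_n\to K$ almost surely, and then the indicators converge almost surely. To get \eqref{eq:goal}, it remains to show that $M_n\to M$ in probability on the event $\{K\cap F_r=\emptyset\}$.

On this event, let $a=\frac12\dist(K,F_r)>0$. For large $n$, every loop counted by $M_n$ or $M$ has diameter at least $a$. By Lemma~\ref{l:loops}(b), discarding the loops of duration less than $h$ changes each mass by at most $Ca^{-4}\sqrt h$. It is therefore enough to prove, for fixed $h$, that $M_n^h\to M^h$ in probability, where these masses are defined with $m_n^h$ and $\mu^h$ in place of $m_n$ and $\mu$.

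Normalize $m_n^h$ and $\mu^h$ to be probability measures. By Lemma~\ref{l:loops}(a), the normalizing constants converge, and we can take samples $\ell_n$ and $\ell$ with $\ell_n\to\ell$ almost surely. We take them independent of $(\LEW_n)_n$ and $K$. After normalization, $M_n^h$ is the conditional probability, given these paths, of the intersection of the three events
\[
\{\ell_n\subset\overline D\},\qquad\{\ell_n\cap F_r\ne\emptyset\},\qquad\{\ell_n\cap\LEW_n\ne\emptyset\},
\]
and likewise for $M^h$. So it suffices to show that the three indicators converge in probability to their continuum counterparts.

The first two converge almost surely, by the null sets identified above. For the third, if $\ell\cap K=\emptyset$, then $\ell_n\cap\LEW_n=\emptyset$ for large $n$. If $\ell\cap K\ne\emptyset$, then the distance between the vertex sets of $\ell_n$ and $\LEW_n$ tends to $0$. Let $\delta\in(0,1)$, and take $\eps$ from Theorem~\ref{thm:beurling}. For large $n$, the path $\gamma_n$ is $(\eps,\delta)$-hittable with probability at least $1-\delta$. As $\ell_n$ is an independent mixture of rescaled bridges, Lemma~\ref{l:loops}(c) gives
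\begin{align*}
\limsup_n\P[\ell\cap K\ne\emptyset,\ \ell_n\cap\LEW_n=\emptyset]
&\le\limsup_n\P[\dist(\ell_n,\LEW_n)\le\eps,\ \ell_n\cap\LEW_n=\emptyset]\\
&\le\delta+C(\delta+\delta^2/h).
\end{align*}
Letting $\delta\to0$ completes the proof. \qed

\section{Simplicity of the scaling limit}\label{sec:simple}

\subsection{Quasi-loops}

Say that $\gamma_n$ has an \emph{$(\eps,r)$-quasi-loop} if it visits three vertices $x,y,z$, in this order, with
\[
|x|\le(1-r)n,\qquad|y-x|\ge rn,\qquad|z-x|\le\eps n .
\]

\begin{proposition}\label{p:ql}
For every $r\in(0,1)$,
\[
\lim_{\eps\to0}\,\limsup_{n\to\infty}\,\P[\gamma_n\text{ has an $(\eps,r)$-quasi-loop}]=0 .
\]
\end{proposition}

\begin{proof}
Let $\delta\le r/10$, take $\eps\le\delta$ from Theorem~\ref{thm:beurling}, and define $\theta_j,s_j$ with $\rho=rn/10$. Put $A_j=L_{s_j}$, and let $\sigma_j$ be the first time after $\theta_j$ at which $S$ is within $\eps n$ of $A_j$. Let $E_j$ be the event that $\theta_j<\tau$, that $A_j$ is $(\eps,\delta)$-hittable, that $\sigma_j<\infty$, and that from time $\sigma_j$ on the walk leaves $B(S(\sigma_j),\delta n)$ without hitting $A_j$. Since $A_j$ is determined by $S[0,\theta_j]$, the strong Markov property gives $\P[E_j]\le\delta\,\P[\theta_j<\tau]$.

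Suppose that the event of Theorem~\ref{thm:beurling} occurs and that $x,y,z$ form a quasi-loop. Let $u<v<w$ be the last visits to these vertices in $[0,\tau]$. By (L2), they survive until $\tau$. Choose $j$ with $\theta_{j-1}\le v<\theta_j$. Both $x$ and $z$ are farther than $4\rho$ from $y$, so $u<\theta_{j-1}$ and $\theta_j<w$.

By (L1), $A_j$ contains $x$. It also contains $S(s_j)$, which is within $4\rho$ of $y$. So $A_j$ has diameter at least $\delta n$ and is $(\eps,\delta)$-hittable. Moreover $\sigma_j\le w$, because $|S(w)-x|\le\eps n$. Since $|S(\tau)-S(w)|>(r-\eps)n>2\delta n$, the walk leaves $B(S(\sigma_j),\delta n)$ during $[\sigma_j,\tau]$. But $s_j$ survives until $\tau$ by (L3), so the walk does not hit $A_j$ during this interval. Thus $E_j$ occurs.

By \eqref{eq:count}, the probability of a quasi-loop is at most $\delta+C\delta/r^2$ for large $n$. This probability is monotone in $\eps$, and $\delta$ is arbitrary.
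\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

We parametrize $\gamma_n$ by making the walk stand still during its erased loops. Let $u_i$ be the last visit of $S$ to $\gamma_n(i)$ in $[0,\tau]$, and put $u_{-1}=-1$. Then $S(u_{i-1}+1)=S(u_i)=\gamma_n(i)$. Define
\[
\bar S(t)=\gamma_n(i)\ \text{ for }u_{i-1}<t\le u_i,\qquad \bar S(t)=S(\tau)\ \text{ for }t\ge\tau .
\]
Note that $\bar S(t)\in S[0,t]$. If $s<t$ and $\bar S(s)=\gamma_n(i)\ne\gamma_n(k)=\bar S(t)$, then $\bar S(t)-\bar S(s)$ is the increment of $S$ over $[u_i,u_{k-1}+1]\subset[s,t]$. So the modulus of continuity of $\bar S$ is bounded by that of $S$.

After diffusive rescaling, $(S,\bar S,\tau)$ is therefore tight for locally uniform convergence. Passing to a further subsequence and using Skorokhod's theorem, we may assume that it converges almost surely to $(W,g,\tau_D)$. Here $W$ is a Brownian motion, $\tau_D$ is its exit time from $D$, and $g$ is a continuous path from $0$ whose range has the law of $K$. Moreover,
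\[
g(t)\in W[0,t]\subset D\ \text{ for }t<\tau_D,\qquad g(t)=W(\tau_D)\ \text{ for }t\ge\tau_D .
\]
In particular, the range of $g$ meets $\partial D$ only at $g(\tau_D)$.

Suppose that $g(s)=g(t)\ne g(v)$ for some $s<v<t$. Then $s<\tau_D$, so there is a rational $r>0$ with $|g(s)|<1-r$ and $|g(v)-g(s)|>r$. For every $\eps>0$, the path $\gamma_n$ then has an $(\eps,r)$-quasi-loop for all large $n$. By Fatou's lemma and Proposition~\ref{p:ql}, this has probability zero.

Hence, almost surely, every level set of $g$ in $[0,\tau_D]$ is a point or a closed interval. Collapsing these intervals turns $g$ into a continuous injective path from $0$ to $W(\tau_D)$ with the same range. \qed

\begin{thebibliography}{99}

\bibitem{BS26}
N. Berestycki and I. Sauzedde. Brownian paths as loop-decorated SLEs. arXiv:2602.04673 (2026).

\bibitem{Cai26}
G. Cai. The Brownian loop-catcher. arXiv:2607.18070 (2026).

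\bibitem{CCLS26}
G. Cai, D. A. Croydon, X. Li and D. Shiraishi. Universality of loop-erased random walks, uniform spanning trees and random walk loop-catchers in three dimensions. arXiv:2612.24071 (2026).

\bibitem{CLS26}
G. Cai, X. Li and D. Shiraishi. Characterization and scaling limit of three-dimensional loop-erased random walk and random-walk loop-catchers. arXiv:2610.12047 (2026).

\bibitem{HS23}
T. Hutchcroft and P. Sousi. Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. arXiv:2010.15830 (2020).

\bibitem{Koz07}
G. Kozma. The scaling limit of loop-erased random walk in three dimensions. {\it Acta Math.} {\bf 199}, 29--152 (2007).

\bibitem{Law80}
G. F. Lawler. A self-avoiding random walk. {\it Duke Math. J.} {\bf 47}, 655--693 (1980).

\bibitem{LL10}
G. F. Lawler and V. Limic. {\it Random walk: a modern introduction.} Cambridge University Press (2010).

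\bibitem{LSW03}
G. F. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. {\it J. Amer. Math. Soc.} {\bf 16}, 917--955 (2003).

\bibitem{LT07}
G. F. Lawler and J. A. Trujillo Ferreras. Random walk loop soup. {\it Trans. Amer. Math. Soc.} {\bf 359}, 767--787 (2007).

\bibitem{LW04}
G. F. Lawler and W. Werner. The Brownian loop soup. {\it Probab. Theory Related Fields} {\bf 128}, 565--588 (2004).

\bibitem{LPS03}
R. Lyons, Y. Peres and O. Schramm. Markov chain intersections and the loop-erased walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39}, 779--791 (2003).

\bibitem{SS18}
A. Sapozhnikov and D. Shiraishi. On Brownian motion, simple paths, and loops. {\it Probab. Theory Related Fields} {\bf 172}, 615--662 (2018). arXiv:1512.04864.

\bibitem{Sch00}
O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. {\it Israel J. Math.} {\bf 118}, 221--288 (2000).

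\end{thebibliography}
\end{document}
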